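\documentclass[reprint,aps,prl]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\begin{document}

\title{Four-body interactions never make the Ising transition abrupt\\ on locally tree-like hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Group interactions are a common route to explosive phase transitions. For the Ising model in which hyperedges reward unanimity, approximate theories have described four-body interactions as either explosive or marginal. Here we prove that they are never explosive on locally tree-like hypergraphs. For any mixture of two-, three- and four-body interactions, with arbitrary degree heterogeneity and correlations, the magnetization and the energy are continuous at every temperature and every non-negative field. The result covers sparse simplicial complexes, and rests on a new correlation inequality that holds where the Griffiths--Hurst--Sherman inequality and the Lee--Yang theorem fail. The threshold is sharp. For larger groups we prove the order of the transition on all random regular hypergraphs, and we obtain the exact cubic coefficient of the equation of state for heterogeneous degrees, correcting the effective-medium prediction. Explosive ordering on tree-like structures thus requires groups of at least five.
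\end{abstract}
\maketitle

Interactions among three or more units can turn a smooth collective transition into an abrupt one~\cite{battiston,iacopini}. A basic question is how large the groups must be for this to happen, and whether the answer depends on how they are wired together.

The higher-order Ising model of Ref.~\cite{model} poses this question at equilibrium. Using a homogeneous mean field, Robiglio \emph{et al.}~\cite{source} reported a continuous transition for three-body interactions and an abrupt one from four-body interactions onward. Son, Lee and Goh~\cite{slg} found instead that the four-body mean field is tricritical, and the four-spin term is still viewed as a possible driver of a first-order transition~\cite{villegas}. The most advanced treatment is the cavity theory of Son \emph{et al.}~\cite{sblg}. It locates the tricritical line of regular hypergraphs by a Landau expansion, and treats heterogeneous ensembles in an effective-medium approximation. It also shows that heterogeneity can produce a jump \emph{inside} the ordered phase, which no expansion at the critical point can exclude. None of these analyses is rigorous, and each concerns particular ensembles.

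Here we settle the four-body case for all locally tree-like structures at once. We prove a correlation inequality, and deduce that there is no jump anywhere in the phase diagram. We then prove that five-body interactions do produce jumps, on both regular and heterogeneous hypergraphs. Complete proofs are in the Supplemental Material (SM).

\paragraph{Model.}
Spins $s_i=\pm1$ sit on the $N$ nodes of a hypergraph. A hyperedge $\sigma$ with $k$ nodes has order $\ell=k-1$ and coupling $J_\sigma>0$. The Hamiltonian is
\begin{equation}
H=-h\sum_i s_i-\sum_\sigma J_\sigma\,(2\delta_\sigma-1),
\end{equation}
where $\delta_\sigma=1$ if the spins in $\sigma$ all agree, and $\delta_\sigma=0$ otherwise. Setting $B=\beta h$ and $w_\sigma=e^{2\beta J_\sigma}-1$, and dropping a constant factor, we have
\begin{equation}
Z=\sum_{\mathbf s}e^{B\sum_i s_i}\prod_\sigma(1+w_\sigma\delta_\sigma).
\end{equation}
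We write $\phi(\beta,B)=\lim N^{-1}\log Z$ and $m=\partial_B\phi$. At $B=0$ we take the right derivative, which is the spontaneous magnetization.

To allow nested hyperedges and short loops, we partition the hyperedges into connected \emph{motifs}, taken from a fixed finite list of weighted hypergraphs. We call a sequence of hypergraphs \emph{locally tree-like} if two conditions hold:
(i) the node--motif incidence graph, marked with motif types and node positions and seen from a uniformly random node, converges locally to a random tree;
(ii) the number of motifs containing that node is uniformly integrable.
Nothing else is assumed about the limiting tree.

Motifs made of one hyperedge give the usual notion. It includes Erd\H{o}s--R\'enyi and scale-free hypergraphs of finite mean degree, with or without correlations among degrees and orders. Motifs made of a simplex and its faces give sparse simplicial complexes.

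\paragraph{A correlation inequality for four-body interactions.}
Suppose that $\ell$ nodes of an isolated hyperedge feel reduced fields $x_1,\dots,x_\ell$. They exert on the remaining node the bias
\begin{equation}\label{eq:bias}
f(\mathbf x)=\frac12\log\frac{\prod_j2\cosh x_j+w\,e^{\sum_jx_j}}{\prod_j2\cosh x_j+w\,e^{-\sum_jx_j}} .
\end{equation}
This function is odd, so symmetry excludes the $m^2$ term to which the four-body jump was attributed in Ref.~\cite{source}. With $t=w/(w+2^\ell)$, a weak four-body coupling gives
\begin{equation}\label{eq:weak}
f=t\Big[\sum_{j=1}^3\tanh x_j+\prod_{j=1}^3\tanh x_j\Big]+O(t^2).
\end{equation}

The rigorous theory of pairwise ferromagnets on tree-like graphs~\cite{dm} relies on the Griffiths--Hurst--Sherman inequality~\cite{ghs}, which makes the mixed second derivatives of the magnetization non-positive. The product in Eq.~\eqref{eq:weak} violates it. The Lee--Yang theorem does not help either, since for four-node hyperedges it holds in general only if $w\ge1$~\cite{lss}.

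However, the cubic part of the bracket is $x_1x_2x_3-\frac13\sum_jx_j^3$, which is never positive for $x_j\ge0$. The fields reinforce each other, but not enough to overcome saturation. This observation extends to all fields and couplings, and to an arbitrary background of smaller hyperedges.

\begin{theorem}\label{th:ineq}
Take a finite hypergraph whose hyperedges have at most three nodes, except possibly one with four. Apply reduced fields $x_j\ge0$, fix a node $0$, and let $u(\mathbf x)=\artanh\langle s_0\rangle$. Then
\begin{equation}\label{eq:sub}
u(\lambda\mathbf x)\le\lambda\,u(\mathbf x)\qquad\text{for all }\lambda\ge1 .
\end{equation}
\end{theorem}

The proof removes the hyperedges at node $0$ one at a time. Pairwise terms are handled by a maximum principle, in the spirit of Refs.~\cite{dss,abbd}, and the four-body term by the replica variables of Ellis and Monroe~\cite{em}. For a weak five-body coupling and equal fields, $f\simeq4t(x+\frac23x^3)$, so Eq.~\eqref{eq:sub} fails at the next size.

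\paragraph{Continuity up to four-body interactions.}
Our main result is the following.

\begin{theorem}\label{th:main}
Take any locally tree-like sequence in which each motif has at most one four-node hyperedge and none larger. Then $\phi$ exists and equals the Bethe free energy~\eqref{eq:Phi}. Both $m$ and $\partial_\beta\phi$ are jointly continuous on $\{\beta>0,\ B\ge0\}$.
\end{theorem}

Hence there is no abrupt onset of order, no latent heat, no jump within the ordered phase, and no jump in a field. The magnetization is also continuous in each positive coupling separately. This covers the protocol of Ref.~\cite{source}, in which the pairwise coupling is varied at fixed four-body coupling.

For $B>0$, Eq.~\eqref{eq:sub} forces the cavity equations to have a single non-negative solution. At $B=0$, a jump would give two solutions $\mathbf x^-\le\mathbf x^+$ with the same free energy. We join them by the path $\max(\mathbf x^-,\epsilon\mathbf x^+)$, and use Eq.~\eqref{eq:sub} to show that the Bethe functional increases along it unless the two coincide.

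\paragraph{Phase transition beyond four-body interactions.}
Consider now hypergraphs in which every hyperedge has $k$ nodes and the same coupling $J$. Let $\kappa$ be the excess degree of a node reached through a hyperedge, and let $b=\E\kappa$. If $\ell b>1$, the paramagnet loses linear stability at $t=1/(\ell b)$, that is, at
\begin{equation}\label{eq:star}
e^{2\beta^*J}=1+\frac{2^{\ell}}{\ell b-1}.
\end{equation}

\begin{theorem}\label{th:reg}
On the random $d$-regular $k$-uniform hypergraph, with $k,d\ge2$ and $(k,d)\neq(2,2)$, the spontaneous magnetization behaves as follows.
If $(k-4)(d-1)\le2$, it is continuous and departs from zero at $\beta^*$. Its exponent is $1/2$ if the inequality is strict, and $1/4$ at equality.
If $(k-4)(d-1)>2$, it has exactly one jump, from zero, at some $\beta_c<\beta^*$.
\end{theorem}

The line $(k-4)(d-1)=2$ was found in Ref.~\cite{sblg} as the zero of a Landau coefficient. Theorem~\ref{th:reg} proves it for the actual random hypergraph and excludes any further jump. In particular, five-body interactions are explosive for every $d\ge4$, so Theorem~\ref{th:main} is sharp. For $k=3$ it gives $T_c=2J/\log\frac{2d+1}{2d-3}$, whose first two terms at large $d$ are the Georges--Yedidia result of Ref.~\cite{source}.

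\paragraph{Beyond the effective-medium approximation.}
For heterogeneous degrees, Ref.~\cite{sblg} replaces the random bias by its mean, and regards this as exact near the critical point. The bias does vanish there, but its relative fluctuations do not, and they enter the cubic term of the equation of state.

Set $t=1/(\ell b)$, $c_2=\E[\kappa(\kappa-1)]/b^2$ and $c_3=\E[\kappa(\kappa-1)(\kappa-2)]/b^3$. The normalized second and third moments of a small cavity field at $\beta^*$ are given by
\begin{align}
(1-t)M_2&=c_2+t(\ell-1),\label{eq:M2}\\
(1-t^2)M_3&=c_3+3tc_2(M_2+\ell-1)\nonumber\\
&\quad+t^2(\ell-1)(3M_2+\ell-2).\label{eq:M3}
\end{align}
The exact cubic coefficient is proportional to
\begin{align}\label{eq:Lambda}
\Lambda={}&(\ell-1)(\ell-2)(1-2t)\nonumber\\
&-6t(\ell-1)M_2-2(1+t)M_3 .
\end{align}

\begin{theorem}\label{th:het}
Take the $k$-uniform configuration model whose degree distribution has a finite fifth moment and $\ell b>1$. If $\Lambda>0$, then for every subsequential limit $\phi$ the spontaneous magnetization jumps from zero to a positive value at some $\beta_c\le\beta^*$.
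\end{theorem}

For Poisson degrees of mean $c$ we have $b=c$ and $c_2=c_3=1$, and $\Lambda>0$ becomes
\begin{equation}
(k-4)c^2-4c>\frac{3(k-2)}{(k-1)^2}.
\end{equation}
For $k=5$ this reads $c>2+\sqrt{73}/4\approx4.14$. The effective-medium approximation amounts to using $\E\kappa^p/b^p$ in place of $M_p$, and puts the change of sign at $c\approx4.01$. We do not claim continuity when $\Lambda<0$, since for $k\ge5$ a jump may occur away from $\beta^*$.

\paragraph{Discussion.}
We have shown that five is the smallest group size that can make the higher-order Ising model explosive on a locally tree-like hypergraph. Below this size, no choice of degrees, correlations or couplings produces a jump. From this size on, the order of the transition depends on the structure. Our proof allows any arrangement of two- and three-body interactions within a motif, but only one four-body hyperedge. We do not know whether Eq.~\eqref{eq:sub} holds with many overlapping four-body hyperedges. If it does, it would exclude jumps in a positive field on lattices as well.

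\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

We use two classical facts throughout.
\begin{itemize}
\item The function $\delta_\sigma$ is a positive combination of products of spins. By the \emph{Griffiths inequalities}~\cite{ks}, in non-negative fields the mean of every product of spins is therefore non-negative, and non-decreasing in all fields and couplings.
\item Each factor $1+w\delta_\sigma$ is log-supermodular. By the \emph{FKG inequality}~\cite{fkg}, increasing functions are therefore positively correlated, for fields of any sign and with any spins pinned.
\end{itemize}
The letter $C$ denotes constants that may change from line to line.

\section{The correlation inequality}

We prove Theorem~\ref{th:ineq}. Pin $s_0=+1$, apply the fields $\mu\mathbf x$ with $\mu\in\mathbb R$, and call $A(\mu)$ the logarithm of the partition function. By spin-flip symmetry, $2u(\mathbf x)=A(1)-A(-1)$. Define the linear functional
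\begin{equation}
\D[\varphi]=\varphi'(1)+\varphi'(-1)-\varphi(1)+\varphi(-1),
\end{equation}
which vanishes on even functions and on linear ones. Then
\begin{equation}
\Psi:=\D[A]=2(\mathbf x\cdot\nabla u-u).
\end{equation}
It suffices to show that $\Psi\le0$ for all $\mathbf x\ge0$, since $u(\lambda\mathbf x)/\lambda$ is then non-increasing.

Because $2\delta(s_i,s_j,s_k)=\delta(s_i,s_j)+\delta(s_i,s_k)+\delta(s_j,s_k)-1$, we may replace each three-node hyperedge by three edges. We argue by induction on the number of nodes and, at a fixed number of nodes, on the number of edges at node $0$. If node $0$ lies in no hyperedge, then $A$ is even up to a linear term, and $\Psi=0$.

We will use the following observation. Let $p(\mu)$ be the probability that a given non-empty set of other nodes is all $+$. By FKG, $p$ is non-decreasing. Merging that set into node $0$ gives a hypergraph of the same class with fewer nodes, and changes $A$ into $A+\log p$. The induction hypothesis thus gives
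\begin{equation}\label{eq:contract}
\Psi+\D[\log p]\le0 .
\end{equation}

\subsection{Pairwise terms}

Suppose that node $0$ has an edge $\{0,j\}$, with weight $e^{K\delta(s_0,s_j)}$. Let $p(\mu)$ be the probability that $s_j=+1$, and write $p_\pm=p(\pm1)$ and $p'_\pm=p'(\pm1)$. Since $\partial_KA=p$ and $\partial_{x_j}A=\mu(2p-1)$, we have
\begin{equation}
\partial_K\Psi=\D[p],\qquad \partial_{x_j}\Psi=2(p'_+-p'_-).
\end{equation}
Assume that $\Psi>0$ at some $(K_0,x_j^0)$, and keep all other parameters fixed. As $x_j\to\infty$ we have $p_+\to1$, $p_-\to0$ and $p'_\pm\to0$, uniformly in $K\in[0,K_0]$. We can therefore choose $R>x_j^0$ such that $\D[p]<0$ whenever $x_j=R$.

Maximize $\Psi$ over $(K,x_j)\in[0,K_0]\times[0,R]$. The maximum is positive, while $\Psi\le0$ at $K=0$ by induction. So $K>0$ at the maximizer, and hence $\D[p]\ge0$ there. This forces $x_j<R$, so that $\partial_{x_j}\Psi\le0$, that is, $p'_+\le p'_-$. Together with $p_+\ge p_-$ and Eq.~\eqref{eq:contract}, this gives
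\begin{equation}
\frac{p'_++p'_-}{2}\Big(\frac1{p_+}+\frac1{p_-}\Big)\le\frac{p'_+}{p_+}+\frac{p'_-}{p_-}<\log\frac{p_+}{p_-}.
\end{equation}
The harmonic mean is at most the logarithmic mean, so
\begin{equation}
p'_++p'_-<\frac{2p_+p_-}{p_++p_-}\log\frac{p_+}{p_-}\le p_+-p_- .
\end{equation}
This says that $\D[p]<0$, a contradiction.

\subsection{A single-spin bound}

For the four-body term we need a bound on purely pairwise ferromagnets. Let $m_j(\mathbf y)$ be the magnetization of spin $j$ in such a model, with fields $\mathbf y$. If $|y'_i|\le y_i$ and $K_i\ge0$ for all $i$, then
\begin{equation}\label{eq:four}
m_j(\mathbf y+\mathbf K)-m_j(\mathbf y-\mathbf K)\le m_j(\mathbf y'+\mathbf K)-m_j(\mathbf y'-\mathbf K).
\end{equation}
To see this, take independent replicas $s,s',s'',s'''$ with fields $\mathbf y+\mathbf K$, $\mathbf y-\mathbf K$, $\mathbf y'+\mathbf K$, $\mathbf y'-\mathbf K$. At each site make the orthogonal change of variables
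\begin{equation}
v^{1}=\tfrac{s+s'+s''+s'''}2,\quad v^{2}=\tfrac{s+s'-s''-s'''}2,\quad v^{3}=\tfrac{s-s'+s''-s'''}2,\quad v^{4}=\tfrac{-s+s'+s''-s'''}2 .
\end{equation}
Every monomial in $v^1,\dots,v^4$ has a non-negative mean under the uniform measure~\cite{em}. The pair terms remain ferromagnetic, and the field terms become $(y+y')v^1+(y-y')v^2+2Kv^3$, with non-negative coefficients. Expanding the Boltzmann weight gives $\langle v^4_j\rangle\ge0$, which is Eq.~\eqref{eq:four}.

Now give the pairwise model the fields $\mathbf g+\mu\mathbf x$, with $\mathbf g,\mathbf x\ge0$. Write the probability that $s_i=+1$ as $e^{r_i(\mu)}=1/(1+e^{-2\eta(\mu)})$, and set $L_i=r_i(1)-r_i(-1)$. We claim that
\begin{equation}\label{eq:single}
r_i'(1)\le\frac{L_i}{e^{L_i}+1}.
\end{equation}
Let $\mathbf K$ be the couplings to $i$, and let $m_j$ refer to the model with $i$ deleted. Then
\begin{equation}
\eta'(\mu)=x_i+\tfrac12\sum_{j\ne i}x_j\big[m_j(\mathbf g+\mu\mathbf x+\mathbf K)-m_j(\mathbf g+\mu\mathbf x-\mathbf K)\big].
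\end{equation}
By Eq.~\eqref{eq:four}, $\eta'(1)\le\eta'(\mu)$ for $|\mu|\le1$. Hence $2\eta'(1)\le\Delta:=\eta(1)-\eta(-1)$. Moreover $\eta$ increases with $\mathbf g$ and is odd in $\mu$ when $\mathbf g=0$, so $\eta(1)+\eta(-1)\ge0$. It follows that $q:=1/(1+e^{2\eta(1)})\le1/(1+e^{\Delta})$. A direct computation now gives
\begin{equation}
r_i'(1)=2q\,\eta'(1)\le q\Delta,\qquad e^{L_i}=1+q(e^{2\Delta}-1)\le e^{\Delta}.
\end{equation}
If $\Delta=0$, Eq.~\eqref{eq:single} is immediate. Otherwise $r_i'(1)\le(e^{L_i}-1)\Delta/(e^{2\Delta}-1)$. Since $\Delta/(e^{2\Delta}-1)$ is decreasing and $\Delta\ge L_i$, Eq.~\eqref{eq:single} follows.

\subsection{The four-body term}

It remains to treat the case where the only hyperedge at node $0$ is $\{0,1,2,3\}$, with parameter $w>0$. Let $p(\mu)=e^{r(\mu)}$ be the probability that $s_1=s_2=s_3=+1$ in the pairwise model on the other nodes, and let $L=r(1)-r(-1)$. Up to even and linear terms, $A=\log(1+wp)$. If $L=0$, then $p$ is constant on $[-1,1]$ and $\Psi=0$, so assume $L>0$. Equation~\eqref{eq:contract}, applied with the hyperedge removed, gives
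\begin{equation}\label{eq:a}
r'(1)+r'(-1)\le L .
\end{equation}

Next, write $r=r_1+r_2+r_3$, where $e^{r_i}$ is the probability that $s_i=+1$ given that the earlier spins of the triple are $+1$. This conditioning only adds fields $\mathbf g\ge0$, so Eq.~\eqref{eq:single} applies to each $r_i$. Let $\chi(y)=1-y/(e^y-1)$, which is concave. For $y\ge0$,
\begin{equation}
\frac{y}{e^y+1}\le\frac{\chi(3y)}3\quad\Longleftrightarrow\quad 3y\cosh y\le\sinh2y+\sinh y .
\end{equation}
The right-hand inequality holds term by term in the Taylor series, because $3n\le2^n+1$ for odd $n$. Since $L=L_1+L_2+L_3$, concavity gives
\begin{equation}\label{eq:b}
r'(1)\le\tfrac13\sum_{i=1}^3\chi(3L_i)\le\chi(L).
\end{equation}
This is the step that limits the hyperedge to four nodes.

Finally, set $z=[1+wp(1)]/[1+wp(-1)]\in(1,e^L)$. Then
\begin{equation}
\Psi=\frac{z-1}{e^L-1}\Big[\frac{e^L}{z}r'(1)+r'(-1)\Big]-\log z ,
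\end{equation}
and Eqs.~\eqref{eq:a} and~\eqref{eq:b} yield
\begin{equation}
\frac{\Psi}{z-1}\le\frac{(e^L/z-1)\chi(L)+L}{e^L-1}-\frac{\log z}{z-1}.
\end{equation}
View the right-hand side as a function of $v=1/z$. Its first term is affine, and
$\log z/(z-1)=\int_0^1v\,d\tau/(1-\tau+\tau v)$ is concave. The right-hand side is therefore convex in $v$. It vanishes at $v=e^{-L}$ and as $v\to1$, so it is non-positive in between. This proves Theorem~\ref{th:ineq}.

\section{Continuity on locally tree-like hypergraphs}

We prove Theorem~\ref{th:main}. A motif $a$ has $|a|$ nodes and weight $\psi_a=\prod_{\sigma\in a}(1+w_\sigma\delta_\sigma)$. Let $f_{a\to i}(\mathbf x)$ be $\artanh\langle s_i\rangle$ in the isolated motif, with fields $x_j$ on the nodes $j\neq i$. The cavity equations on the limiting tree are
\begin{equation}\label{eq:cav}
x_{i\to a}=B+\sum_{a'\ni i,\ a'\ne a}u_{a'\to i},\qquad u_{a\to i}=f_{a\to i}\big((x_{j\to a})_{j\in a\setminus i}\big).
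\end{equation}

\subsection{Properties of the bias}

Each $f=f_{a\to i}$ is a smooth function of the variables $\tanh x_j\in[-1,1]$, so it is bounded and extends to infinite fields. For $\mathbf x\ge0$ it is non-decreasing in $\beta$, by the Griffiths inequalities. We need two further properties, for fixed $\beta>0$.

First, at finite fields,
\begin{equation}\label{eq:theta}
0<\partial_jf=\tfrac12\big(\langle s_j\,|\,s_i=+\rangle-\langle s_j\,|\,s_i=-\rangle\big)\le\theta<1 .
\end{equation}
For the upper bound, the rest of the motif exerts on $j$ a bias of size at most $C$, so we can take $\theta=\tanh C$. For the lower bound, condition on the spins outside a shortest path from $i$ to $j$. By FKG, the covariance of $s_i$ and $s_j$ is at least the average of the conditional covariances, and these are all non-negative. When the outside spins are all $+$, the path is a chain with positive couplings, whose end spins have positive covariance.

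Second, for every non-zero $\mathbf x$ with entries in $[0,\infty]$,
\begin{equation}\label{eq:strict}
\lambda\mapsto f(\lambda\mathbf x)/\lambda\quad\text{is strictly decreasing on }(0,\infty).
\end{equation}
Indeed, this function is non-increasing by Theorem~\ref{th:ineq}. It is also analytic and positive, and it tends to zero, so it cannot be constant on an interval.

\subsection{Positive field}

For $B>0$, Eq.~\eqref{eq:cav} has a unique non-negative solution. We use the standard argument for sublinear maps~\cite{kras}. Take two solutions. Their fields are at least $B$, so their biases lie between two positive constants, and $\rho=\sup u_{a\to i}/u'_{a\to i}$ is finite. If $\rho>1$, then $\mathbf x\le\rho\mathbf x'$, and so $u\le\rho'u'$, where $\rho'$ is the maximum of $f(\rho\mathbf y)/f(\mathbf y)$ over motif types, nodes, and $\mathbf y$ with entries in $[B,\infty]$. By Eq.~\eqref{eq:strict} and compactness, $\rho'<\rho$, a contradiction. Hence $u\le u'$, and by symmetry $u=u'$.

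Iterating Eq.~\eqref{eq:cav} from $\mathbf x=0$ and from $\mathbf x=\infty$ gives monotone sequences, which both converge to this solution $\mathbf x(\beta,B)$. It is non-decreasing in $\beta$ and $B$. It is continuous, because its one-sided limits are again solutions. Induction along the iteration from zero also gives
\begin{equation}\label{eq:lip}
\mathbf x(\beta,B)\le\mathbf x(\beta,\lambda B)\le\lambda\,\mathbf x(\beta,B)\qquad(\lambda\ge1).
\end{equation}

On the finite hypergraph, the Griffiths inequalities place each local correlation between its values on a large ball with free and with plus boundary conditions, as in Ref.~\cite{dm}. These are the two iterations above. Let $o$ be the root of the limiting tree, and let $X_o=B+\sum_{a\ni o}u_{a\to o}$. Local convergence and uniform integrability then give, for $B>0$,
\begin{equation}\label{eq:obs}
\frac{\partial_B\log Z}N\to\E\tanh X_o,\qquad
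\frac{\partial_\beta\log Z}N\to\E\sum_{a\ni o}\frac{\langle\partial_\beta\log\psi_a\rangle_{a}}{|a|},
\end{equation}
where $\langle\cdot\rangle_a$ is the average in the isolated motif with fields $x_{j\to a}$.

\subsection{Free energy}

Consider any non-negative fields $x_{i\to a}$ that are measurable functions of the marked tree and the pair $(i,a)$. They need not solve Eq.~\eqref{eq:cav}. Put $u_{a\to i}=f_{a\to i}(\mathbf x)$, define $X_o$ as above, and set
\begin{equation}\label{eq:Phi}
\Phi(\mathbf x)=\E\Big\{\log2\cosh X_o+\sum_{a\ni o}\Big[\frac{\log z_a}{|a|}-\log\big(\cosh u_{a\to o}+\tanh x_{o\to a}\sinh u_{a\to o}\big)\Big]\Big\},
\end{equation}
where $z_a=\sum_{\mathbf s}\psi_a(\mathbf s)\prod_{j\in a}(1+s_j\tanh x_{j\to a})/2$. The expression in braces is bounded by $B+C(1+d_o)$, where $d_o$ is the number of motifs at $o$. It is therefore integrable.

Take a path of fields along which $\tanh x_{i\to a}$ is uniformly Lipschitz, and denote derivatives along it by a dot. We have
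$\partial\log z_a/\partial x_{j\to a}=\tanh(x_{j\to a}+u_{a\to j})-\tanh x_{j\to a}$.
Local limits satisfy the mass-transport principle~\cite{al}, which here reads
$\E\sum_{a\ni o}|a|^{-1}\sum_{j\in a}F(j,a)=\E\sum_{a\ni o}F(o,a)$ for bounded $F$.
The terms containing $\dot x$ explicitly therefore cancel, leaving
\begin{equation}\label{eq:dPhi}
\dot\Phi=\E\Big\{\dot B\tanh X_o+\sum_{a\ni o}\dot u_{a\to o}\big[\tanh X_o-\tanh(x_{o\to a}+u_{a\to o})\big]\Big\}.
\end{equation}

By Eq.~\eqref{eq:lip}, this formula applies to the path $B\mapsto\mathbf x(\beta,B)$ on compact subsets of $B>0$. On that path the square bracket vanishes, so $d\Phi/dB=\E\tanh X_o$. As $B\to\infty$, we have $\Phi-B\to\E\sum_{a\ni o}|a|^{-1}\log\psi_a(+,\dots,+)$. The quantity $N^{-1}\log Z-B$ tends to the finite-$N$ version of this constant, uniformly in $N$, because $\langle s_i\rangle\ge\tanh B$. Integrating Eq.~\eqref{eq:obs} down from $B=\infty$ shows that $\phi$ exists and equals $\Phi(\mathbf x(\beta,B))$.

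The functions $N^{-1}\log Z$ are uniformly Lipschitz in $\beta$ and $B$. Letting $B\downarrow0$, we obtain $\phi(\beta,0)=\Phi(\mathbf x^+(\beta))$, where $\mathbf x^+(\beta)=\lim_{B\downarrow0}\mathbf x(\beta,B)$ solves Eq.~\eqref{eq:cav} at $B=0$.

\subsection{Zero field}

The function $\mathbf x^+(\beta)$ is a decreasing limit of continuous non-decreasing functions, so it is right-continuous. Fix $\beta>0$, and let $\mathbf x^-=\lim_{\beta'\uparrow\beta}\mathbf x^+(\beta')\le\mathbf x^+$. This limit also solves Eq.~\eqref{eq:cav} at $(\beta,0)$. Continuity of $\phi$ gives $\Phi(\mathbf x^-)=\Phi(\mathbf x^+)$. Call a field or a bias \emph{discordant} if it differs between the two solutions. We show that almost surely none is.

Let $\mathbf x^\epsilon=\max(\mathbf x^-,\epsilon\mathbf x^+)$ for $0\le\epsilon\le1$. Monotonicity and Eq.~\eqref{eq:strict} give $u^\epsilon\ge\max(u^-,\epsilon u^+)$, and hence
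\begin{equation}
R^\epsilon_{i\to a}:=\sum_{a'\ni i,\ a'\neq a}u^\epsilon_{a'\to i}-x^\epsilon_{i\to a}\ge0 .
\end{equation}
The square bracket in Eq.~\eqref{eq:dPhi} has the sign of $R^\epsilon_{o\to a}$, and $\dot u\ge0$. So $\Phi$ is non-decreasing along this path. (Koehler~\cite{koehler} used such monotonicity on subsolutions for finite pairwise models.) Here Eq.~\eqref{eq:dPhi} applies for $\epsilon$ bounded away from zero, and $\Phi$ is continuous at $\epsilon=0$ by dominated convergence.

Since $\Phi$ takes equal values at the two ends, almost surely
\begin{equation}\label{eq:vanish}
\dot u^\epsilon_{a\to i}\,R^\epsilon_{i\to a}=0\qquad\text{for almost every }\epsilon .
\end{equation}
This holds at the root, and therefore at every node by mass transport~\cite{al}.

Suppose that two fields $x_{i\to a}$ and $x_{j\to a}$ entering the same motif are discordant. For $\epsilon<1$ close to $1$, both are given by $\epsilon x^+$. Then $\dot u^\epsilon_{a\to i}>0$ by Eq.~\eqref{eq:theta}, and $R^\epsilon_{i\to a}>0$ by Eq.~\eqref{eq:strict}. This contradicts Eq.~\eqref{eq:vanish}. Thus \emph{at most one discordant field enters each motif}.

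Now suppose that $x_{i\to a}$ is discordant. Then so is some $u_{a'\to i}$ with $a'\ne a$, and so is some $x_{j\to a'}$ with $j\neq i$. The latter is the only discordant field entering $a'$. In particular $x_{i\to a'}$ is not discordant, which means that $u_{a'\to i}$ is the only discordant bias at $i$. Therefore
\begin{equation}
x^+_{i\to a}-x^-_{i\to a}=u^+_{a'\to i}-u^-_{a'\to i}\le\min\big\{C,\ \theta\,(x^+_{j\to a'}-x^-_{j\to a'})\big\}.
\end{equation}
The same reasoning applies to $x_{j\to a'}$, and so on. The left-hand side is thus at most $C\theta^n$ for every $n$, a contradiction. Hence $\mathbf x^-=\mathbf x^+$ almost surely.

The right-hand sides of Eq.~\eqref{eq:obs} are now continuous in $\beta$ and in $B$ separately, up to and including $B=0$. They are monotone in both variables by the Griffiths inequalities, so they are jointly continuous. Integrating them and letting $B\downarrow0$ identifies them with $m$ and $\partial_\beta\phi$ at $B=0$ as well. This proves Theorem~\ref{th:main}.

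Finally, if each coupling changes by a factor in $[1-\epsilon,1+\epsilon]$, then $m$ stays between its values at $(1-\epsilon)\beta$ and $(1+\epsilon)\beta$. This gives continuity in the individual couplings.

\section{Random regular hypergraphs}

We prove Theorem~\ref{th:reg}. In the configuration model, each node carries as many stubs as its degree, and the stubs are grouped uniformly at random into hyperedges of size $k$. In this section all degrees equal $d$, so $b=d-1$. We condition on no hyperedge containing a node twice, an event whose probability is bounded away from zero.

\subsection{Free energy}

We combine a first-moment upper bound with a Bethe lower bound, as was done for the Potts model in Ref.~\cite{dmss}. Let $S(m)$ be the entropy of a spin with mean $m$, and define
\begin{equation}
Y(x)=(2\cosh x)^k+2w\cosh kx,\qquad \Gamma(m)=\inf_x\big[k^{-1}\log Y(x)-xm\big].
\end{equation}
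Fix a spin configuration, and let $\tilde m$ be the mean spin of its $n_s$ stubs. The signs in the $n_s$ hyperedge slots are uniformly distributed among the arrangements with mean $\tilde m$. For every $x$, the total weight of these arrangements is at most $Y(x)^{n_s/k}e^{-xn_s\tilde m}$. Dividing by their number gives, for any degree sequence,
\begin{equation}\label{eq:first}
\E\prod_\sigma(1+w\delta_\sigma)\le(n_s+1)\,e^{n_s[\Gamma(\tilde m)-S(\tilde m)]} .
\end{equation}
In the regular case $\tilde m=m$. By Markov's inequality, with high probability $N^{-1}\log Z\le\max_m[F(m)+Bm]+o(1)$, where
\begin{equation}
F(m)=(1-d)S(m)+d\,\Gamma(m).
\end{equation}

Ruozzi's theorem~\cite{ruozzi} states that, for binary variables and log-supermodular factors, $\log Z$ is at least the Bethe functional of any locally consistent marginals. Choose hyperedge marginals proportional to $(1+w\delta_\sigma)e^{x\sum_is_i}$, with single-spin mean $m$. The Bethe functional is then $N[F(m)+Bm]$. Hence $\phi=\max_m[F(m)+Bm]$, and the spontaneous magnetization is the largest maximizer of $F$.

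\subsection{Order of the transition}

Write $f(x)$ for Eq.~\eqref{eq:bias} with equal fields. The minimizer $x$ in $\Gamma(m)$ satisfies $m=\tanh(x+f(x))$, so $F'(m)=bf(x)-x$. For $x>0$ this has the sign of $w-W(x)$, where
\begin{equation}
W(x)=\frac{(2\cosh x)^\ell\sinh(x/b)}{\sinh((\ell-1/b)x)},\qquad W(0)=\frac{2^\ell}{\ell b-1},\qquad W(\infty)=\infty .
\end{equation}
Note that $w=W(0)$ corresponds to $\beta^*$. Multiplying $(\log W)'$ by $2\cosh x\,\sinh(x/b)\sinh((\ell-1/b)x)$ gives
\begin{equation}
G(x)=\tfrac1b\sinh((\ell+1)x)-\big(\ell-\tfrac1b\big)\sinh((\ell-1)x)+\ell\sinh\big((\ell-1-\tfrac2b)x\big).
\end{equation}
This is a non-zero combination of at most six real exponentials, so it has at most five real zeros, counted with multiplicity. It is odd, and positive for large $x$. Near the origin,
\begin{equation}
(\log W)'=\frac{\ell}{3b}\big[2-(k-4)(d-1)\big]x+O(x^3),
\end{equation}
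so $G$ vanishes there to order at least three. It therefore has at most one positive zero, counted with multiplicity. There are three cases.

If $(k-4)(d-1)<2$, then $G$ is positive for small and for large $x$, so it has no positive zero. Thus $W$ is increasing, and $W(x)-W(0)$ is of order $x^2$. The largest maximizer of $F$ is zero for $w\le W(0)$, and is given by the unique root of $W(x)=w$ otherwise. The transition is continuous, with exponent $1/2$.

If $(k-4)(d-1)=2$, the zero at the origin has order exactly five, and there is no other. The same conclusion holds with $W(x)-W(0)$ of order $x^4$, and the exponent is $1/4$.

If $(k-4)(d-1)>2$, then $W$ decreases to a minimum $W_{\min}$ and increases afterwards. For $w\le W_{\min}$ the maximizer is zero. For $w>W_{\min}$ the only candidates are zero and the value $m_1$ given by the largest root of $W(x)=w$. The difference $F(m_1)-F(0)$ is negative at $w=W_{\min}$ and positive at $w=W(0)$. It is strictly increasing in $w$, because $\partial_wF=2d\cosh(kx)/[kY(x)]$ is larger at $x>0$ than at $x=0$. So there is exactly one jump, and it occurs before $\beta^*$. This proves Theorem~\ref{th:reg}.

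\section{Heterogeneous hypergraphs}

We prove Theorem~\ref{th:het}. We take degree sequences whose empirical distribution converges, together with its second moment, to the given distribution, of mean $\bar d$. Exchanging two stubs changes $\log Z$ by a bounded amount, so $N^{-1}\log Z$ concentrates by Azuma's inequality. It is also equicontinuous in $(\beta,B)$. Deterministic limits $\phi$ therefore exist along subsequences, and we fix one.

The spontaneous magnetization is $m(\beta)=\inf_{B>0}[\phi(\beta,B)-\phi(\beta,0)]/B$. It is upper semicontinuous, and non-decreasing by the Griffiths inequalities, so it is right-continuous. We show that $m(\beta^*)>0$, and that below $\beta^*$ it cannot take small positive values.

\subsection{The cubic coefficient}

Set $\beta=\beta^*$, so that $\ell bt=1$. Let $x$ be the cavity field on the limiting Galton--Watson hypertree, obtained by iterating from zero at $B>0$. In distribution,
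\begin{equation}\label{eq:rde}
x=B+\sum_{a=1}^{\kappa}u_a,\qquad u=f(x_1,\dots,x_\ell),
\end{equation}
with independent copies on the right. By the Griffiths inequalities, the magnetization of this solution is a lower bound on the true one. So $m(\beta^*)>0$ unless $\xi:=\E x\to0$ as $B\downarrow0$. Assume that $\xi\to0$, and note that $B\le\xi$.

The moments $y_p=\E x^p$ are finite for $p\le4$, since $f$ is bounded and $\E\kappa^4<\infty$. When the other fields vanish, $f=\artanh(t\tanh x_j)$ and $\partial_jf\le t$. Smoothness in the variables $\tanh x_i$ then gives
\begin{equation}
u\le\sum_jx_j\Big(t+C\sum_{i\neq j}\tanh x_i\Big).
\end{equation}
Suppose that $2\le p\le4$ and that $y_q=O(\xi^q)$ for $q<p$. Expanding the $p$th power and using independence, we get $\E u^p\le\ell[t^p+O(\xi)]y_p+O(\xi^p)$. From Eq.~\eqref{eq:rde} we also get $y_p\le b\,\E u^p+O(\xi^p)$. Since $b\ell t^p=t^{p-1}<1$, it follows by induction that $y_p=O(\xi^p)$ for $p\le4$.

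With $\Sigma_p=\sum_jx_j^p$, the expansion of Eq.~\eqref{eq:bias}, also given in Ref.~\cite{sblg}, is
\begin{equation}
f=t\Sigma_1+\frac{t(1-t)}6\big[(1-2t)\Sigma_1^3-3\Sigma_1\Sigma_2\big]+O(\Sigma_1^4).
\end{equation}
The error bound holds for all $\mathbf x\ge0$, because $f$ is bounded. Taking the mean of Eq.~\eqref{eq:rde}, the linear terms cancel, so $B=O(\xi^3)$ and $b\,\E u=\xi+O(\xi^3)$. The next two moments satisfy
\begin{align}
b\,\E u^2&=t\big[y_2+(\ell-1)\xi^2\big]+O(\xi^3),\\
b\,\E u^3&=t^2\big[y_3+3(\ell-1)y_2\xi+(\ell-1)(\ell-2)\xi^3\big]+O(\xi^4),\\
y_2&=b\,\E u^2+c_2\xi^2+O(\xi^3),\\
y_3&=b\,\E u^3+3c_2\,\xi\,b\,\E u^2+c_3\xi^3+O(\xi^4).
\end{align}
Hence $y_2/\xi^2\to M_2$ and $y_3/\xi^3\to M_3$, with the values in Eqs.~\eqref{eq:M2} and~\eqref{eq:M3}. Substituting back into the mean of Eq.~\eqref{eq:rde} gives
\begin{equation}
B=-\frac{1-t}{6}\,\Lambda\,\xi^3+o(\xi^3).
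\end{equation}
This identifies $\Lambda$ as the cubic coefficient of the equation of state. If $\Lambda>0$, it contradicts $B>0$. Therefore $m(\beta^*)>0$.

\subsection{A gap in the magnetization}

Now let $\beta<\beta^*$, so that $\ell bt<1$. We use a first moment at fixed degrees, whose instability threshold is also $\beta^*$, as is known for pairwise models~\cite{can}. Add the hyperedges one at a time. By the Griffiths inequalities, each is unanimous with probability at least $2^{-\ell}$ before it is added. Hence
\begin{equation}
\phi(\beta,0)\ge\phi_0:=\log2+\frac{\bar d}{k}\log(1+2^{-\ell}w).
\end{equation}

Split $Z=Z_{\le}+Z_{>}$ according to whether $|\tilde m|\le m_0$, where $\tilde m=\sum_id_is_i/\sum_id_i$ and $m_0>0$ is small. We have
\begin{equation}
\Gamma(\tilde m)-S(\tilde m)=\frac1k\log(1+2^{-\ell}w)+\frac{\ell t}{1+\ell t}\,\frac{\tilde m^2}2+O(\tilde m^4).
\end{equation}
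Let $Q=\sum_id_is_i/(\sum_id_i^2)^{1/2}$, so that $n_s\tilde m^2=[1+b+o(1)]Q^2$. The condition $\ell bt<1$ is equivalent to $(1+b)\ell t/(1+\ell t)<1$. So for small enough $m_0$, Eq.~\eqref{eq:first} gives
\begin{equation}
\E Z_{\le}(B)\le e^{N\phi_0+o(N)}\big\langle e^{\gamma Q^2/2+B\sum_is_i}\big\rangle_0
\end{equation}
with some $\gamma<1$, where $\langle\cdot\rangle_0$ is the uniform average over spins. Both $m_0$ and $\gamma$ can be chosen uniformly on compact subsets of $[0,\beta^*)$.

Under $\langle\cdot\rangle_0$, the variable $Q$ is sub-Gaussian with unit variance, so $\langle e^{\gamma'Q^2/2}\rangle_0\le(1-\gamma')^{-1/2}$ for $\gamma'<1$. H\"older's and Markov's inequalities then give, with high probability,
\begin{equation}
N^{-1}\log Z_{\le}(B)\le\phi_0+CB^2+o(1).
\end{equation}

Suppose that $m(\beta)>0$. For small $B>0$ we have $\phi(\beta,B)\ge\phi_0+m(\beta)B>\phi_0+CB^2$, so $Z_>(B)$ dominates $Z(B)$. Using $Z_>(0)\ge e^{-NB}Z_>(B)$ and letting $B\downarrow0$, we find $N^{-1}\log Z_>(0)\to\phi(\beta,0)$ in probability. By symmetry, half of this weight has $\tilde m>m_0$.

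Choose $D$ such that the nodes of degree above $D$ carry less than a fraction $m_0/2$ of the stubs. Apply the fields $Bd_i/D\le B$ to the other nodes only. This multiplies the weight of each configuration with $\tilde m>m_0$ by at least $e^{Bn_sm_0/(2D)}$. Since $Z$ increases with each non-negative field, we get $\phi(\beta,B)\ge\phi(\beta,0)+B\bar d\,m_0/(2D)$. Therefore
\begin{equation}\label{eq:gap}
m(\beta)=0\qquad\text{or}\qquad m(\beta)\ge\frac{\bar d\,m_0}{2D}.
\end{equation}

Let $\beta_c=\inf\{\beta:m(\beta)>0\}\le\beta^*$. If $\beta_c=\beta^*$, then $m(\beta_c)>0$ by the previous subsection. If $\beta_c<\beta^*$, the same follows from Eq.~\eqref{eq:gap} and right-continuity. Since $m(0)=0$, we have $\beta_c>0$, and the magnetization jumps from zero at $\beta_c$. This proves Theorem~\ref{th:het}.

\end{document}
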